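\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{Clique colorings and width parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{clique coloring} of a graph is a coloring of its vertices in which no maximal clique with at least two vertices is monochromatic. The least number of colors in such a coloring is the \emph{clique chromatic number}. It is unbounded even on perfect graphs. We answer two questions about it.
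\begin{itemize}
\item \emph{Is the clique chromatic number bounded by a function of the clique-width?} This was asked by Jaffke, Lima, and Philip. We prove that $3k-2$ colors suffice for every graph of clique-width at most $k$, and that $k-1$ colors can be necessary. It follows that computing the clique chromatic number is fixed-parameter tractable when parameterized by clique-width.
\item \emph{Does this extend to more general width parameters?} We prove that $d^2+d+2$ colors suffice for every graph of twin-width at most $d$, and that every class of bounded merge-width has bounded clique chromatic number.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Notation and basic definitions}

All graphs are finite and simple and have at least one vertex. In particular, no vertex is adjacent to itself. We write $[k]$ for $\{1,\ldots,k\}$, and $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A vertex is \emph{complete} to a set $X$ if it is adjacent to all vertices of $X$, and \emph{anticomplete} to $X$ if it is adjacent to none. Two disjoint sets of vertices form a \emph{pure pair} if either all possible edges between them are present or none is. A class of graphs is \emph{hereditary} if it is closed under induced subgraphs, and \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number.

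A clique is \emph{maximal} if no other clique contains it. A \emph{clique coloring} of $G$ is a coloring of $V(G)$ in which every maximal clique with at least two vertices receives at least two colors. The \emph{clique chromatic number} $\chi_c(G)$ is the least number of colors in a clique coloring of $G$. We always have $\chi_c(G)\le\chi(G)$, with equality when $G$ is triangle-free.

\subsection{Clique colorings and \texorpdfstring{$\chi$}{chi}-boundedness}

\emph{Which hereditary classes have bounded clique chromatic number?} Planar graphs do, by a theorem of Mohar and \v{S}krekovski \cite{MS}; see Bacs\'o, Gravier, Gy\'arf\'as, Preissmann, and Seb\H{o} \cite{BGGPS} for other examples. Every such class is $\chi$-bounded. Indeed, each color class of a clique coloring of a graph with an edge has smaller clique number than the graph itself, so a bound $\chi_c\le q$ on a hereditary class gives $\chi\le q^{\omega-1}$ by induction.

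The converse is false. Answering a question of Duffus, Sands, Sauer, and Woodrow \cite{DSSW}, Charbit, Penev, Thomass\'e, and Trotignon \cite{CPTT} constructed perfect graphs of arbitrarily large clique chromatic number. Thus not even the best possible $\chi$-bounding function controls $\chi_c$.

Width parameters are a major source of $\chi$-bounded classes. Dvo\v{r}\'ak and Kr\'al' \cite{DK} proved that classes of bounded clique-width are $\chi$-bounded, and Bonamy and Pilipczuk \cite{BP} obtained a polynomial bound. The corresponding results for twin-width are due to Bonnet, Geniet, Kim, Thomass\'e, and Watrigant \cite{TWW3} and to Bourneuf and Thomass\'e \cite{BT}. Bonamy and Geniet \cite{BG} proved that classes of bounded merge-width are $\chi$-bounded. The bounds on $\chi_c$ that follow from these results all grow with $\omega$.

The algorithmic side of the subject leads to the same issue. Deciding whether $\chi_c(G)\le 2$ is $\Sigma_2^p$-complete in general, as shown by Marx \cite{Marx}. Jaffke, Lima, and Philip \cite{JLP} proved that $\chi_c$ can be computed in polynomial time on graphs of bounded clique-width, with a degree that depends on the clique-width. They left open whether the problem is fixed-parameter tractable, together with the following structural question, which also appears in \cite{KAMAK}.

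\begin{question}[Jaffke, Lima, and Philip \cite{JLP}]\label{q:cw}
Is the clique chromatic number of a graph bounded by a function of its clique-width?
\end{question}

The results on $\chi$-boundedness listed above suggest a stronger form of it.

\begin{question}\label{q:mw}
Is the clique chromatic number bounded on every class of bounded twin-width? On every class of bounded merge-width?
\end{question}

To our knowledge, no bound independent of the clique number was known in any of these cases. We show that all the answers are positive.

\subsection{Preliminaries on width parameters}

A \emph{$k$-expression} builds a graph whose vertices carry labels from a set of size $k$, using four operations:
\begin{itemize}
\item \emph{creation} of a single vertex with a given label;
\item disjoint \emph{union} of two labeled graphs;
\item a \emph{join} of two distinct labels $i$ and $j$, which adds all edges between vertices labeled $i$ and vertices labeled $j$;
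\item a \emph{relabeling}, which changes every label $i$ into $j$.
\end{itemize}
The \emph{clique-width} of $G$ is the least $k$ for which some $k$-expression builds $G$ \cite{CO}.

A \emph{partition chain} of $G$ is a sequence $\cP_0,\ldots,\cP_m$ of partitions of $V(G)$ such that $\cP_0$ consists of singletons, $\cP_m=\{V(G)\}$, and for each $t\in[m]$ either $\cP_t=\cP_{t-1}$, or $\cP_t$ arises from $\cP_{t-1}$ by replacing two parts by their union. In the second case $t$ is a \emph{merge step}. We think of $t$ as time, and we write $\cP_t(x)$ for the part of $\cP_t$ containing $x$. The \emph{twin-width} of $G$ is the least $d$ for which $G$ has a partition chain such that, for all $t$, every part of $\cP_t$ forms a pure pair with all but at most $d$ of the other parts \cite{TWW1}.

A \emph{construction sequence} of $G$ is a partition chain together with sets $\emptyset=R_0\subseteq\cdots\subseteq R_m=\binom{V(G)}{2}$ such that each step $t\in[m]$ is of one of two kinds:
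\begin{itemize}
\item a merge step, with $R_t=R_{t-1}$; or
\item a \emph{resolution} of two parts $A,B\in\cP_{t-1}$, possibly equal. Here $\cP_t=\cP_{t-1}$, the set $R_t$ is obtained by adding to $R_{t-1}$ all pairs of distinct vertices $a\in A$ and $b\in B$, and the pairs in $R_t\setminus R_{t-1}$ are either all edges or all non-edges of $G$.
\end{itemize}
The pairs in $R_t$ are \emph{resolved} at time $t$. We write $N^r_t[v]$ for the set of vertices at distance at most $r$ from $v$ in the graph $(V(G),R_t)$. The \emph{radius-$r$ merge-width} of $G$ is the least $k$ for which $G$ has a construction sequence such that, for all $t$ and $v$, the set $N^r_t[v]$ meets at most $k$ parts of $\cP_t$. A class has \emph{bounded merge-width} if its radius-$r$ merge-width is bounded for every $r$. This notion is due to Dreier and Toru\'nczyk \cite{DT}, who proved that it includes all classes of bounded twin-width, all classes of bounded expansion, and their first-order transductions.

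\subsection{Outline of the paper}

In Section~\ref{sec:arcs} we use a partition chain to define a spanning subgraph which has an edge in every maximal clique with at least two vertices. It is then enough to color this subgraph properly. In Section~\ref{sec:cw} we answer Question~\ref{q:cw}: for $k\ge2$, the largest clique chromatic number of a graph of clique-width at most $k$ lies between $k-1$ and $3k-2$. We deduce that computing $\chi_c$ is fixed-parameter tractable. The last two sections answer Question~\ref{q:mw}. Section~\ref{sec:tww} gives the bound $d^2+d+2$ for twin-width $d$, and Section~\ref{sec:mw} gives the bound $24k^5$ for radius-$5$ merge-width $k$. Each of these two sections ends with open problems.

\section{A subgraph which meets every maximal clique}\label{sec:arcs}

Bonnet, Geniet, Kim, Thomass\'e, and Watrigant \cite{TWW3} color graphs of bounded twin-width by going backwards along a partition chain and acting at the moment when a part stops being stable. Bonamy and Geniet \cite{BG} use a related idea for merge-width. We follow this approach, but we attach the decisive moment to each vertex rather than to each part. This is what allows us to use the maximality of a clique.

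Fix a graph $G$ and a partition chain $\cP_0,\ldots,\cP_m$ of $G$. Isolated vertices may receive any color, and the following notions are defined only for the other vertices. The \emph{death time} $\delta(x)$ of $x$ is the least $t$ such that $x$ has a neighbor in $\cP_t(x)$. We say that $x$ \emph{dies} at time $\delta(x)$, and that $x$ is \emph{alive} at time $t$ if $t<\delta(x)$. Note that $\delta(x)$ is a merge step.

If step $t$ merges $A_1$ and $A_2$, then the non-empty sets among
\[
\{x\in A_1:\delta(x)=t\}\qquad\text{and}\qquad\{x\in A_2:\delta(x)=t\}
\]
are the \emph{cells} that die at time $t$. The cells partition the non-isolated vertices. Each cell is stable, because a vertex of $A_i$ that dies at time $t$ has no neighbor in $A_i$.

A \emph{witness function} $w$ assigns to each non-isolated vertex $x$ a neighbor $w(x)\in\cP_{\delta(x)}(x)$. Thus $x$ and $w(x)$ lie in different parts before step $\delta(x)$, and this step merges their parts. Given $w$, an ordered pair $(x,y)$ is an \emph{arc}, with \emph{tail} $x$ and \emph{head} $y$, if
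\[
xy\in E(G),\qquad \delta(x)\le\delta(y),\qquad\text{and}\qquad y\text{ is not adjacent to }w(x).
\]
The case $y=w(x)$ is allowed. The \emph{graph of} a set $F$ of arcs has vertex set $V(G)$ and an edge $xy$ for each $(x,y)\in F$. All our upper bounds rest on the next lemma.

\begin{lemma}\label{lem:arcs}
For every witness function, every proper coloring of the graph of all arcs is a clique coloring of $G$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:arcs}]
Let $K$ be a maximal clique with at least two vertices, and choose $x\in K$ with $\delta(x)$ minimum. If $w(x)$ were complete to $K$, then $K\cup\{w(x)\}$ would be a larger clique. So some $y\in K$ is not adjacent to $w(x)$. Since $x$ is adjacent to $w(x)$, we have $y\ne x$, and hence $xy\in E(G)$. Thus $(x,y)$ is an arc, and $x$ and $y$ receive different colors.
\end{proof}

To color graphs of arcs, we use the greedy algorithm in the following form.

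\begin{proposition}[Folklore]\label{prop:greedy}
Let $H$ be a graph and let $q\ge1$. Let $\cX$ be a family of pairwise disjoint stable sets that covers the non-isolated vertices of $H$, and let each member of $\cX$ have an integer rank. Suppose that for every $s$ there is a family $\cS_s\subseteq\cX$ of size at most $q$ that contains all members of rank $s$, and all members of larger rank that are joined by an edge to a member of rank $s$. Then $\chi(H)\le q$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
Treat the members of $\cX$ in order of non-increasing rank. Give all vertices of a member $X$ of rank $s$ one color from $[q]$ that has not been given to another member of $\cS_s$. Every member that was treated before $X$ and is joined to $X$ by an edge lies in $\cS_s$, so the coloring is proper.
\end{proof}

Taking $\cX$ to be the family of cells, ranked by death time, we obtain:

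\begin{corollary}\label{cor:cells}
Let $F$ be a set of arcs and let $q\ge1$. Suppose that, for every $t$, at most $q$ cells either die at time $t$ or contain the head of an arc of $F$ whose tail dies at time $t$. Then the graph of $F$ has chromatic number at most $q$.
\end{corollary}

Vertices in the same part may die at different times. The last lemma of this section limits how many such times there are.

\begin{lemma}\label{lem:few}
Let $B\in\cP_t$, let $Y\subseteq B$ be a set of vertices that are alive at time $t$, and let $\cQ\subseteq\cP_t\setminus\{B\}$. Suppose that for each $Q\in\cP_t\setminus(\cQ\cup\{B\})$, either every vertex of $Y$ has a neighbor in $Q$, or none does. Then $Y$ meets at most $|\cQ|+1$ cells.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
For $Q\in\cP_t\setminus\{B\}$, let $\mu(Q)$ be the first time at which $B$ and $Q$ lie in a common part. A vertex $y\in Y$ has no neighbor in $B$, and so
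\[
\delta(y)=\min\{\mu(Q): Q\in\cP_t\setminus\{B\}\text{ contains a neighbor of }y\}.
\]
The parts outside $\cQ$ contribute the same terms to this minimum for every $y\in Y$. Hence $\delta$ takes at most $|\cQ|+1$ values on $Y$. Two vertices of $Y$ with the same death time $s>t$ lie in the same part of $\cP_{s-1}$, and so in the same cell.
\end{proof}

\section{Graphs of bounded clique-width}\label{sec:cw}

We first answer Question~\ref{q:cw} with a linear bound. We then show that this bound is optimal up to a constant factor, and we derive the algorithmic consequence.

\subsection{A linear upper bound}

\begin{theorem}\label{thm:cw}
If $G$ has clique-width at most $k$, then $\chi_c(G)\le 3k-2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Fix a $k$-expression for $G$. By appending relabelings, we may assume that all vertices end with the same label. Two vertices that have the same label in a subexpression are treated identically by all later operations. This has two consequences.
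\begin{itemize}
\item[(A)] If a subexpression has vertex set $U$ and $L$ is one of its label classes, then in $G$ every vertex outside $U$ is complete or anticomplete to $L$.
\item[(B)] If two vertices come from different operands of a union and have the same label at this union, then they are non-adjacent in $G$.
\end{itemize}

Evaluate the expression by first creating all vertices, and then performing the other operations one at a time, each after the operations in its operands. At every moment, partition $V(G)$ into the non-empty label classes of the maximal subexpressions evaluated so far. A join leaves this partition unchanged, and a relabeling merges at most one pair of parts. A union merges at most $k$ pairs of parts, and we perform these merges one after another. This gives a partition chain $\cP_0,\ldots,\cP_m$. Fix any witness function $w$ for it.

By (B), no vertex dies at a step that comes from a union. So let $t$ be a merge step that comes from a relabeling, and let $U$ be the vertex set of the subexpression to which the relabeling is applied. Then $U$ is the union of parts $B_1,\ldots,B_\ell$ of $\cP_{t-1}$, where $\ell\le k$. Let $Y$ be the set of vertices of $U$ that are alive at time $t-1$.

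\begin{claim}\label{cl:heads}
The set $Y$ contains every vertex that dies at time $t$, and the head of every arc whose tail dies at time $t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:heads}]
The first statement holds because step $t$ merges two parts inside $U$. Let $(x,y)$ be an arc with $\delta(x)=t$. After the relabeling, $x$ and $w(x)$ have the same label. Since $y$ is adjacent to exactly one of them, (A) gives $y\in U$. Also $\delta(y)\ge t$, and so $y\in Y$.
\end{proof}

\begin{claim}\label{cl:count}
The set $Y$ meets at most $3\ell-2$ cells.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Call $y\in Y$ \emph{internal} if $w(y)\in U$, and \emph{external} otherwise.

If $y$ is internal, then step $\delta(y)\ge t$ merges two parts that both meet $U$. Such a step lowers by one the number of parts that meet $U$, and no step raises this number. It equals $\ell$ at time $t-1$, so there are at most $\ell-1$ such steps. At most two cells die at each of them. Hence the internal vertices lie in at most $2(\ell-1)$ cells.

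Now let $y,y'\in Y\cap B_i$ be external. By (A), the vertex $w(y)$ is complete to $B_i$. At time $\delta(y)$ it lies in the part that contains $B_i$, and therefore $\delta(y')\le\delta(y)$. By symmetry $\delta(y')=\delta(y)$, so $y$ and $y'$ lie in the same cell. Hence the external vertices lie in at most $\ell$ cells, and the claim follows.
\end{proof}

By the two claims, Corollary~\ref{cor:cells} applies to the set of all arcs with $q=3k-2$. Lemma~\ref{lem:arcs} now gives $\chi_c(G)\le3k-2$.
\end{proof}

\subsection{A linear lower bound}

\begin{theorem}\label{thm:lower}
For every $k\ge2$ there is a graph $G$ of clique-width at most $k$ with $\chi_c(G)\ge k-1$.
\end{theorem}

We use the twincut graphs of Bonnet, Bourneuf, Duron, Geniet, Thomass\'e, and Trotignon \cite{twincut}. The construction and the bound on the chromatic number are theirs. We repeat both in a form that makes the clique-width easy to read off.

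Let $G_1$ be a single vertex. Given $G_1,\ldots,G_n$, define graphs $F_{n+1},F_n,\ldots,F_1$, in which some vertices are \emph{marked}, as follows. The graph $F_{n+1}$ is a single marked vertex. To obtain $F_j$, take an unmarked copy of $G_j$; for each of its vertices $v$, add a new copy of $F_{j+1}$, keep its marks, and make $v$ adjacent to its marked vertices. Let $G_{n+1}$ be $F_1$ with the marks forgotten. For example, $G_2$ is an edge and $G_3$ is a cycle of length five.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Both of the following claims are clear for $G_1$, and we prove them by induction.

\begin{claim}\label{cl:chi}
The graph $G_n$ is triangle-free and $\chi(G_n)\ge n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:chi}]
Consider $G_{n+1}=F_1$. Its marked vertices correspond to the sequences $v_1,\ldots,v_n$ in which $v_1$ is the vertex of the initial copy of $G_1$, and $v_{j+1}$ is a vertex of the initial copy of $G_{j+1}$ in the copy of $F_{j+1}$ attached to $v_j$. The neighbors of a marked vertex are exactly the terms of its sequence. The unmarked vertices induce a disjoint union of copies of $G_1,\ldots,G_n$, and the terms of a sequence lie in different copies. So $G_{n+1}$ is triangle-free.

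Given a proper coloring of $G_{n+1}$, we can choose $v_1,\ldots,v_n$ in turn so that their colors are distinct, since $\chi(G_j)\ge j$. The corresponding marked vertex has yet another color.
\end{proof}

Call an expression \emph{tidy} if no vertex is created with label $0$, no join uses label $0$, and no relabeling changes label $0$.

\begin{claim}\label{cl:tidy}
The graph $G_n$ has a tidy expression with labels in $\{0,\ldots,n\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tidy}]
Assume this for $G_1,\ldots,G_n$. For $j=n+1,n,\ldots,1$, we construct a tidy expression for $F_j$ with labels in $\{0,\ldots,n+1\}$, at the end of which the marked vertices have label $n+1$ and all other vertices have label $0$. For $F_{n+1}$ a single creation will do.

For $j\le n$, start from the tidy expression for $G_j$. Replace the creation of each vertex $v$, with label $a\in[j]$ say, by the following: create $v$ with label $a$, take the union with the expression for $F_{j+1}$, and join the labels $a$ and $n+1$. The added vertices have labels $0$ and $n+1$, so the original operations do not affect them. Finally, change each label in $[j]$ into $0$. This gives the required expression for $F_j$, and the case $j=1$ proves the claim for $G_{n+1}$.
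\end{proof}

Thus $G_{k-1}$ has clique-width at most $k$. It is triangle-free, and so $\chi_c(G_{k-1})=\chi(G_{k-1})\ge k-1$.
\end{proof}

\subsection{Fixed-parameter tractability}

Computing the chromatic number is W[1]-hard when parameterized by clique-width, as proved by Fomin, Golovach, Lokshtanov, and Saurabh \cite{FGLS}. The clique chromatic number behaves differently.

\begin{corollary}\label{cor:fpt}
There are a computable function $f$ and an algorithm that computes $\chi_c(G)$ for every $n$-vertex graph $G$ in time $f(k)\,n^{O(1)}$, where $k$ is the clique-width of $G$.
\end{corollary}

We need two known algorithms. In both statements $g$ is a computable function.

\begin{theorem}[Oum and Seymour \cite{OS}]\label{thm:os}
Given an $n$-vertex graph $G$ and an integer $k$, one can, in time $g(k)\,n^{O(1)}$, either find a $(2^{3k+2}-1)$-expression for $G$ or conclude that the clique-width of $G$ exceeds $k$.
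\end{theorem}

\begin{theorem}[Courcelle, Makowsky, and Rotics \cite{CMR}]\label{thm:cmr}
Given a $k$-expression $e$ for $G$ and a monadic second-order sentence $\varphi$ that quantifies only over vertices and sets of vertices, one can decide whether $G$ satisfies $\varphi$ in time $g(k+|\varphi|)\,|e|$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:fpt}]
Applying Theorem~\ref{thm:os} with parameters $1,2,\ldots$ in turn, we find a $k'$-expression for $G$ with $k'<2^{3k+2}$. We have $\chi_c(G)\le q$ if and only if there are sets $X_1,\ldots,X_q$ with union $V(G)$, none of which contains a maximal clique of $G$ with at least two vertices. This is a sentence of the kind allowed in Theorem~\ref{thm:cmr}, and its length depends only on $q$. By Theorem~\ref{thm:cw}, it suffices to test it for $q\in[3k'-2]$.
\end{proof}

\section{Graphs of bounded twin-width}\label{sec:tww}

Triangle-free graphs of twin-width at most $d$ have chromatic number at most $d+2$ \cite{TWW3}. For clique colorings, a quadratic bound holds with no assumption on the clique number.

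\begin{theorem}\label{thm:tww}
If $G$ has twin-width at most $d$, then $\chi_c(G)\le d^2+d+2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tww}]
Fix a partition chain as in the definition of twin-width, and any witness function $w$. Let $t$ be a merge step, and let $A\in\cP_t$ be the part that it creates. Consider an arc $(x,y)$ with $\delta(x)=t$. Then $x,w(x)\in A$.

If $y\in A$, then $y$ has the neighbor $x$ in its part at time $t$. Since $\delta(y)\ge t$, it follows that $y$ lies in one of the at most two cells that die at time $t$.

Otherwise, let $B=\cP_t(y)$. Step $t$ does not change $B$, so $y$ is alive at time $t$. As $y$ is adjacent to $x$ and not to $w(x)$, the pair $(A,B)$ is not pure. This leaves at most $d$ possibilities for $B$. For each of them, apply Lemma~\ref{lem:few} with $\cQ$ the set of the at most $d$ other parts that do not form a pure pair with $B$. It shows that the vertices of $B$ that are alive at time $t$ meet at most $d+1$ cells.

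Hence Corollary~\ref{cor:cells} applies to the set of all arcs with $q=2+d(d+1)$, and Lemma~\ref{lem:arcs} gives the theorem.
\end{proof}

In the partition chain used for Theorem~\ref{thm:cw}, property (A) shows that every part forms a pure pair with all but at most $2k-1$ other parts. So a graph of clique-width $k$ has twin-width less than $2k$, and by Theorem~\ref{thm:lower} the bound of Theorem~\ref{thm:tww} cannot be made sublinear. We do not know the correct order of growth.

\begin{problem}
Does every graph of twin-width $d\ge1$ have clique chromatic number $O(d)$?
\end{problem}

\section{Graphs of bounded merge-width}\label{sec:mw}

Our most general result is the remaining half of the answer to Question~\ref{q:mw}.

\begin{theorem}\label{thm:mw}
If $G$ has radius-$5$ merge-width at most $k$, then $\chi_c(G)\le 24k^5$. In particular, every class of bounded merge-width has bounded clique chromatic number.
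\end{theorem}

Throughout this section we fix a construction sequence of $G$ in which every set $N^5_t[v]$ meets at most $k$ parts of $\cP_t$. The new difficulty is that this controls the surroundings of a vertex, but not those of a whole cell. We therefore split the arcs into two kinds and color the two resulting graphs by different arguments. Call an arc $(x,y)$ \emph{near} if $y\in N^2_{\delta(x)-1}[x]$, and \emph{far} otherwise.

We begin with two facts that are used for both kinds. A step that resolves one pair between two parts of $\cP_t$, after time $t$, resolves all remaining pairs between these parts. This gives the following.

\begin{observation}\label{obs:hom}
Let $A,B\in\cP_t$, possibly equal. The pairs with one vertex in $A$ and the other in $B$ that are unresolved at time $t$ are either all edges or all non-edges of $G$.
\end{observation}

\begin{lemma}\label{lem:ball}
For every time $t$ and vertex $c$, there are at most $k^2$ pairs $(B,C)$ such that $B\in\cP_t$, $C$ is a cell, and $B\cap C\cap N^4_t[c]$ contains a vertex that is alive at time $t$.
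\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
At most $k$ parts $B$ meet $N^4_t[c]$. Fix one of them, and let $Y$ be the set of vertices of $B\cap N^4_t[c]$ that are alive at time $t$. Let $\cQ$ be the set of parts other than $B$ that meet $N^5_t[c]$; then $|\cQ|\le k-1$. For every part $Q\notin\cQ\cup\{B\}$, all pairs between $Y$ and $Q$ are unresolved at time $t$. By Observation~\ref{obs:hom}, they are all edges or all non-edges. Thus $Y$ meets at most $k$ cells by Lemma~\ref{lem:few}.
\end{proof}

\subsection{Far arcs}

Here the choice of the witness function matters.

\begin{lemma}\label{lem:far}
There is a witness function for which the graph of the far arcs has chromatic number at most $4k^2+2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Let $C$ be a cell that dies at time $t$. Say that step $t$ merges $A_1$ and $A_2$, where $C\subseteq A_1$, and recall that $R_t=R_{t-1}$. Choose any $c\in A_2$. If $A_2\not\subseteq N^2_{t-1}[c]$, choose $c'\in A_2\setminus N^2_{t-1}[c]$; otherwise put $c'=c$. For $x\in C$, let $w(x)$ be a neighbor of $x$ in $\{c,c'\}$ if there is one, and any neighbor of $x$ in $A_2$ if not. Doing this for every cell defines a witness function.

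\begin{claim}\label{cl:far}
If $(x,y)$ is a far arc with $x\in C$, then $y\in N^3_{t-1}[c]\cup N^3_{t-1}[c']$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:far}]
Since the arc is far, the edge $xy$ is unresolved at time $t$. The vertices $x$ and $w(x)$ lie in the same part of $\cP_t$, and $y$ is not adjacent to $w(x)$. So by Observation~\ref{obs:hom}, either $y=w(x)$ or the pair $\{w(x),y\}$ is resolved at time $t$. In both cases $y\in N^1_{t-1}[w(x)]$.

If $c'=c$, then $w(x)\in A_2\subseteq N^2_{t-1}[c]$, and we are done. Assume that $c'\ne c$. The edge $xw(x)$ is unresolved at time $t-1$, for otherwise the arc would be near. By Observation~\ref{obs:hom}, every pair between $A_1$ and $A_2$ that is unresolved at time $t-1$ is therefore an edge. As $c'\notin N^2_{t-1}[c]$, at least one of $\{x,c\}$ and $\{x,c'\}$ is such a pair. Hence $w(x)\in\{c,c'\}$, and the claim follows.
\end{proof}

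The head of an arc with tail in $C$ is alive at time $t-1$. By Claim~\ref{cl:far} and Lemma~\ref{lem:ball}, the heads of the far arcs with tail in $C$ lie in at most $2k^2$ cells. At most two cells die at time $t$, so Corollary~\ref{cor:cells} applies with $q=4k^2+2$.
\end{proof}

\subsection{Near arcs}

For near arcs we refine the cells, and we rank the pieces by resolutions instead of by death times.

\begin{lemma}\label{lem:near}
For every witness function, the graph of the near arcs has chromatic number at most $2k^2(k+1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Let $H$ be the graph of the near arcs. If step $s$ is a resolution of $A$ and $B$, we say that it \emph{touches} a vertex $x$ if $x$ is alive at time $s$ and $N^1_s[x]$ meets $A\cup B$. Let $\tau(x)$ be the last step that touches $x$, with $\tau(x)=0$ if there is none. A \emph{block of rank $s$}, where $s\ge1$, is a non-empty set of the form $\{x\in C:\tau(x)=s\}$ for a cell $C$. The blocks are pairwise disjoint stable sets.

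\begin{claim}\label{cl:touch}
If $xy\in E(H)$ and $s=\min\{\tau(x),\tau(y)\}$, then $s\ge1$ and $y\in N^2_s[x]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:touch}]
Let $s_0$ be the first time at which $y\in N^2_{s_0}[x]$. By the definition of a near arc, both $x$ and $y$ are alive at time $s_0$. Since $R_0=\emptyset$, step $s_0$ is a resolution, say of $A$ and $B$. A path of length at most two from $x$ to $y$ in $(V(G),R_{s_0})$ must use a pair of $R_{s_0}\setminus R_{s_0-1}$, and both vertices of this pair lie in $A\cup B$. Hence step $s_0$ touches both $x$ and $y$. Thus $s\ge s_0\ge1$ and $y\in N^2_{s_0}[x]\subseteq N^2_s[x]$.
\end{proof}

In particular, the blocks cover all non-isolated vertices of $H$. Let step $s$ be a resolution of $A$ and $B$, and choose $a\in A$ and $b\in B$. Let $\cS_s$ be the family of blocks of rank at least $s$ that meet $N^4_s[a]\cup N^4_s[b]$.

After step $s$ we have $A\subseteq N^1_s[b]$ and $B\subseteq N^1_s[a]$. So every block of rank $s$ is contained in $N^2_s[a]\cup N^2_s[b]$. Together with Claim~\ref{cl:touch}, this shows that $\cS_s$ contains all blocks of rank $s$, and all blocks of larger rank that are joined to one of them in $H$. It remains to bound the size of $\cS_s$.

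\begin{claim}\label{cl:ranks}
Let $c\in\{a,b\}$, let $P\in\cP_s$, and let $C$ be a cell. Then $\tau$ takes at most $k+1$ values on the set $Y=\{y\in P\cap C\cap N^4_s[c]:\tau(y)\ge s\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ranks}]
Let $t$ be the time at which $C$ dies, and let $I$ be the set of resolution steps $u$ with $s\le u<t$. For $y\in Y$ we have $\tau(y)\in I$. For $u\in I$, let $W_u$ be the union of the two parts resolved at step $u$. Note that $W_u$ is a union of parts of $\cP_s$.

A resolution of two parts adds each of them to the radius-one ball around every vertex of the other, and changes no other radius-one ball. From time $s$ on, the vertices of $P$ always lie in a common part. Hence for each $u\in I$ there is a set $Z_u$ such that
\[
N^1_u[y]=N^1_s[y]\cup Z_u\qquad\text{for every }y\in P.
\]
It follows that a step $u\in I$ touches $y\in Y$ if and only if $W_u$ meets $Z_u$, or $W_u$ contains a part of $\cP_s$ that meets $N^1_s[y]$.

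Let $\lambda_0$ be the last $u\in I$ for which $W_u$ meets $Z_u$. For $Q\in\cP_s$, let $\lambda(Q)$ be the last $u\in I$ for which $Q\subseteq W_u$. In both cases use the value $0$ if there is no such $u$. Then for every $y\in Y$,
\[
\tau(y)=\max\bigl(\{\lambda_0\}\cup\{\lambda(Q):Q\in\cP_s\text{ meets }N^1_s[y]\}\bigr).
\]
Every part $Q$ that occurs here meets $N^5_s[c]$, and there are at most $k$ such parts. So $\tau(y)$ is one of at most $k+1$ numbers that do not depend on $y$.
\end{proof}

A vertex $y$ with $\tau(y)\ge s$ is alive at time $s$. So by Lemma~\ref{lem:ball}, for each $c\in\{a,b\}$ the set $Y$ of Claim~\ref{cl:ranks} is non-empty for at most $k^2$ pairs $(P,C)$. A block is determined by its cell and its rank, and hence $|\cS_s|\le2k^2(k+1)$. The lemma now follows from Proposition~\ref{prop:greedy}.
\end{proof}

\subsection{Combining the two colorings}

The two lemmas are put together by the usual product coloring for a union of graphs; see Gy\'arf\'as \cite[Proposition 5.1]{Gy}.

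\begin{proof}[Proof of Theorem~\ref{thm:mw}]
Take the witness function of Lemma~\ref{lem:far}, and proper colorings $f_1$ and $f_2$ of the graphs of the far and the near arcs, as given by Lemmas~\ref{lem:far} and~\ref{lem:near}. Then $v\mapsto(f_1(v),f_2(v))$ is a proper coloring of the graph of all arcs. By Lemma~\ref{lem:arcs},
\[
\chi_c(G)\le(4k^2+2)\cdot2k^2(k+1)\le24k^5.\qedhere
\]
\end{proof}

The $\chi$-boundedness theorem of Bonamy and Geniet \cite{BG} needs only radius two, whereas our argument uses radius five.

\begin{problem}
Is the clique chromatic number bounded by a function of the radius-$2$ merge-width?
\end{problem}

Mim-width is another generalization of clique-width. Classes of bounded mim-width have bounded sim-width, and so they are $\chi$-bounded (see \cite{NR}). Our method does not apply to them, because it relies on a partition chain.

\begin{problem}
Is the clique chromatic number bounded by a function of the mim-width?
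\end{problem}

\end{document}
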